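# Exact structural entropy and spatial decay of band-edge quasimodes in Vogel spirals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exponential, Gaussian and power-law quasimodes have been identified in Vogel spirals by simulation and experiment. We derive the decay laws analytically for exact eigenvectors of the two-dimensional Green's matrix, for large numbers $N$ of scatterers at high optical density. For every badly approximable divergence angle, quasimodes decay at least exponentially wherever their eigenvalue lies below the local band. The golden-angle spiral supports Gaussian rings with participation ratio of order $N^{3/4}$. Their limiting structural entropy lies between $0.153$ and $0.261$, below the Gaussian reference value $0.307$. For almost every high density, almost all quasimodes in a window containing a finite fraction of the spectrum have participation ratio of order $N/\ln N$ and structural entropy $\ln\ln N+O(1)$. These modes have the intensity moments of a power law but no algebraic tails. The power law comes from caustics.

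## I. Introduction

The spatial profile of a resonance controls its mode volume and its sensitivity to the sample boundary. Bloch's theorem fixes this profile in crystals, and localization theory describes it in random media. For deterministic aperiodic media it is usually known only numerically.

Vogel spirals are a prominent example. Liew *et al.* [1] computed doublets of ring-shaped band-edge modes in the golden-angle (GA) spiral and traced the confinement of some of them to local band gaps. Multifractal properties [2] and a localization transition [3] were reported later. Prado *et al.* [4] applied the localization maps of Pipek and Varga [5] and found that exponential, Gaussian and power-law quasimodes coexist. The Gaussian modes were on average the most localized, and the power-law modes were interpreted as critical. Razo-López *et al.* [6] fitted all three profiles to microwave data. Landscape functions now locate the modes of a given Green's matrix [7], but they must be computed numerically. To our knowledge, neither the profiles nor their dependence on system size have been derived.

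In the present work we derive both. Theorem 1 proves exponential decay for a class of angles that includes the GA, $\tau$ and $\mu$ spirals of Ref. [4]. Theorem 2 gives the radius, width and structural entropy of Gaussian modes of the GA spiral. Theorem 3 determines the typical band-edge mode of that spiral and shows that its power-law signature does not come from algebraic decay. The results concern exact eigenvectors of the open, finite array. They are asymptotic, and we do not compute the thresholds in density and size.

## II. Methodology

Sections II A and II B define the model and its local bands. Section II C controls the long-range radiative coupling. Sections II D and II E locate the band minimum of the GA spiral and construct approximate eigenvectors there.

### A. Green's matrix and localization maps

We measure lengths in units of $\rho^{-1/2}$, where $\rho$ is the number density. The scatterers $z_1,\dots,z_N$ have polar coordinates $r_n=\sqrt{n/\pi}$ and $\theta_n=n\alpha$. The wavenumber is $k=2\pi/\sqrt{\rho\lambda^2}$, so high optical density means small $k$.

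The Green's matrix is $G_{nm}=i\delta_{nm}+i(1-\delta_{nm})H_0(k|z_n-z_m|)$. We use

$$K=\tfrac14G-\tfrac1{2\pi}\left[\ln(k/2)+\gamma_E\right],\tag{1}$$

where $\gamma_E$ is Euler's constant. A *quasimode* is a normalized eigenvector, $K\psi=E\psi$, and its decay rate is proportional to $\operatorname{Im}E$. Note that $0\le\operatorname{Im}K\le N/4$.

For a kernel with singularity $-(2\pi)^{-1}\ln r$, we form a matrix by placing the regular part at $r=0$ on the diagonal. Then $K$ is the matrix of $\Phi=\frac i4H_0(kr)$, whose Fourier transform is $(p^2-k^2-i0)^{-1}$.

The participation ratio, filling factor and structural entropy are

$$\mathrm{MSE}=\Big(\sum_n|\psi_n|^4\Big)^{-1},\quad q=\frac{\mathrm{MSE}}N,\quad S_{str}=-\sum_n|\psi_n|^2\ln|\psi_n|^2-\ln\mathrm{MSE}.$$

A localization map plots $S_{str}$ against $q$. As $q\to0$, the two-dimensional Gaussian reference curve tends to $\ln(e/2)\approx0.307$.

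We write $a\asymp b$ if $a/b$ stays between positive constants independent of $N$. An error $O(h^\infty)$ is smaller than every power of $h$.

### B. Local band structure

We assume that $\alpha/2\pi$ is badly approximable, meaning that its continued fraction has bounded entries. The spiral is then uniformly separated and has holes of bounded size [8]. Within any fixed distance of $z_n$, and in the radial–azimuthal frame, it differs by $O(1/r_n)$ from the lattice $L_{r_n}$, where

$$L_r=\left\{\left(\frac m{2\pi r},\ r(m\alpha-2\pi m')\right):m,m'\in\mathbb Z\right\}.\tag{2}$$

This follows by expanding $z_{n+m}-z_n$ and is known in phyllotaxis [9]. The lattices have unit cell area and stay in a compact set.

By Poisson summation, the band function on a lattice $L$ with reciprocal lattice $L^*$ is

$$\sigma_k(L,p)=\lim_{\Omega\to\infty}\Bigg[\sum_{P\in p+L^*,\,|P|\le\Omega}\frac1{|P|^2-k^2}-\frac{\ln(\Omega/2)+\gamma_E}{2\pi}\Bigg].\tag{3}$$

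We call $V(r)=\min_p\sigma_0(L_r,p)$ the local band bottom.

Let $b$ be a real radial Schwartz function with $\hat b(k)=1$, and let $T_b$ be the matrix of $\Phi-b*b*\Phi$. This kernel has the smooth real transform $(1-\hat b^2)/(p^2-k^2)$. Hence $T_b$ is real symmetric and its entries decay rapidly. Its band function is (3) with numerators $1-\hat b(P)^2$.

### C. Control of the radiative coupling

We smear the dipoles, following Onsager's device for Coulomb systems [10]. Take $b\ge0$ proportional to a fixed smooth bump dilated to radius $D$, and write $T=T_b$. By the mean value property of the Helmholtz equation, $T$ has range $2D$.

For a vector $\psi$, put $J=\sum_n\psi_nb(\cdot-z_n)$ and $U=\Phi*J$. Then

$$(K\psi)_n=(T\psi)_n+(b*U)(z_n).\tag{4}$$

Let $\mathcal D$ be the disk of radius $r_N+D+1$.

**Lemma 1.** For every $\epsilon>0$ there are $D,k_*,\kappa,r_0,c,C>0$ such that, for $k\le k_*$, all $N$ and $\psi$, and all radial weights $\zeta>0$ with $|\nabla\ln\zeta|\le\kappa$,

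$$T\ge V(r_n)-\epsilon-C\,\mathbf 1_{r_n\le r_0},\tag{5}$$

$$\operatorname{Re}\langle\zeta\psi,\zeta K\psi\rangle\ge\langle\zeta\psi,T\zeta\psi\rangle-\epsilon\left(\|\zeta\psi\|^2+\|\zeta K\psi\|^2\right)+c\int_{\mathcal D}\zeta^2\left(|U|^2+|\nabla U|^2\right).\tag{6}$$

The right side of (5) is a diagonal matrix.

*Proof.* At $k=0$ we have $1-\hat b(P)^2\ge c\min(D^2|P|^2,1)$. A term with small $|P|$ therefore makes the band function of $T$ arbitrarily large when $D$ is large. On terms with $|P|$ bounded below, the total effect of $\hat b^2$ vanishes as $D\to\infty$.

For any prescribed $C_1$, we can thus fix $D$ so that this band function exceeds $\min(\sigma_0,C_1)-\epsilon/4$. The entries of $T$ are continuous at $k=0$, so the bound holds with $\epsilon/2$ for small $k$. Take $C_1>\max(1,\sup V)$.

Choose a smooth partition $\sum_i\chi_i^2=1$ into patches of large fixed size. The matrix $T-\sum_i\chi_iT\chi_i$ has entries $\frac12T_{nm}\sum_i[\chi_i(z_n)-\chi_i(z_m)]^2$, so its norm is arbitrarily small (the IMS formula [11]). On patches far from the center, $T$ is arbitrarily close to a restriction of the corresponding operator on $L_r$. That operator is bounded below by the minimum of its band function. This proves (5).

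In the rest of the proof, constants may depend on $D$. Since $\zeta$ changes by a relative amount $O(\kappa)$ over a distance $2D$, Eq. (4) gives

$$\langle\zeta\psi,\zeta K\psi\rangle=\langle\zeta\psi,T\zeta\psi\rangle+\int\zeta^2\bar JU+O(\kappa)\left(\|\zeta\psi\|^2+\|\zeta U\|_{\mathcal D}^2\right).$$

Insert $J=(-\Delta-k^2)U$ and integrate by parts. The real part of the boundary term is $-\frac12\zeta^2\oint\partial_r|U|^2$. It is nonnegative, because $U$ is outgoing and each $|H_m(kr)|$ decreases with $r$ [12]. Hence

$$\operatorname{Re}\int\zeta^2\bar JU\ge(1-\kappa)\|\zeta\nabla U\|_{\mathcal D}^2-(\kappa+k^2)\|\zeta U\|_{\mathcal D}^2.$$

Cover $\mathcal D$ by its intersections with disks of a fixed large radius centered at the sites. These sets are convex and have bounded overlap. Poincaré's inequality bounds $U$ on each of them by $\nabla U$ and the average $(b*U)(z_n)$. Using (4),

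$$\|\zeta U\|_{\mathcal D}^2\le C\left(\|\zeta\nabla U\|_{\mathcal D}^2+\|\zeta\psi\|^2+\|\zeta K\psi\|^2\right).$$

The last three displays give (6) for small $\kappa$, $k_*$ and $c$. ∎

### D. Band minimum of the golden-angle spiral

Let $\varphi=(1+\sqrt5)/2$ and $\alpha=2\pi/\varphi^2$. The numbers $y=m/\varphi^2-m'$ run through $\mathbb Z[\varphi]$, and $m=(y'-y)/\sqrt5$, where $y'$ is the algebraic conjugate. Up to a shear of size $O(r^{-2})$, Eq. (2) is therefore

$$\tilde L_r=\left\{\left(\frac{y'}{2\pi\sqrt5\,r},\ 2\pi ry\right):y\in\mathbb Z[\varphi]\right\}.$$

The substitution $y\to y/\varphi$ shows that $\tilde L_{\varphi r}$ is the mirror image of $\tilde L_r$. The vectors with $y=1$ and $y=1/\varphi$ are orthonormal when $(2\pi r)^2=\varphi/\sqrt5$. So the lattice is square at the radii

$$R_j=\frac{\varphi^{\,j+1/2}}{2\pi\,5^{1/4}}.\tag{7}$$

For $R_0\le r\le R_1$ these two vectors obey $|e_1|^2-|e_2|^2=e_1\cdot e_2$. Between consecutive radii (7), the lattice is thus congruent to $Y^{-1/2}[\mathbb Z+(X+iY)\mathbb Z]$, with

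$$Y^2=1+X(1-X),\qquad 0\le X\le1.$$

Let $M$ denote the Brillouin-zone corner of the square lattice, continued along this family as a half reciprocal vector.

**Lemma 2.** On this family, $\sigma_0$ attains its minimum only on the square lattice at $p=M$. At $M$ it exceeds the minimum by at least $0.07X^2(1-X)^2/2\pi$.

*Proof.* Let $2\pi(\frac12+d)$ be the Bloch phase along the first basis vector. By continuity we may take $|d|<\frac12$. Summing (3) row by row gives

$$2\pi\sigma_0=\ln\frac2{\pi\sqrt Y}+\sum_{m\ge0}\frac{d^2}{(m+\frac12)[(m+\frac12)^2-d^2]}+\sum_{m\in\mathbb Z}\frac{\mathcal P_m-1}{2a_m},\tag{8}$$

$$\mathcal P_m=\frac{1-t_m^2}{1-2t_m\cos\vartheta_m+t_m^2}.$$

Here $a_m=|m+\frac12+d|$, $t_m=e^{-2\pi Ya_m}$ and $\vartheta_m=\vartheta_0-2\pi mX$, and $\vartheta_0$ parametrizes the second Bloch phase. At $M$, where $d=0$ and $\vartheta_0=\pi-\pi X$, Jacobi's product formula reduces (8) to

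$$2\pi\sigma_0=\ln\frac2\pi-\ln\Big(\sqrt Y\,\Big|\sum_ne^{i\pi n^2(X+iY)}\Big|^2\Big).\tag{9}$$

On the square lattice this is $W_0=\ln(2/\pi)-0.1658\ldots$

Let $W(Y,d)$ be (8) with all $\vartheta_m=\pi$, which is a value for a rectangular lattice. Expanding $\mathcal P_m$ in powers of $1+\cos\vartheta_m$ gives only nonnegative terms, so

$$2\pi\sigma_0\ge W(Y,d)+\sum_{m=0,-1}c_m(1+\cos\vartheta_m),\qquad c_m=\frac{t_m(1-t_m)}{a_m(1+t_m)^3}.\tag{10}$$

The function $W$ increases strictly with $|d|$. To see this, write $|P|^{-2}=\int_0^\infty e^{-s|P|^2}ds$. The rectangular sum factorizes, and $\sum_me^{-s(m+1/2+d)^2}$ increases with $|d|$ by the same product formula.

*Case $|d|\ge0.1$.* We bound $W(Y,0.1)$. The first sum in (8) exceeds $0.084$. The function $\frac12(Y-1)+\sum_mt_m/[a_m(1+t_m)]$ is convex in $Y$, and it is below $0.226$ at both $Y=1$ and $Y=\sqrt5/2$. Since $\ln Y\le Y-1$, we get $2\pi\sigma_0\ge\ln(2/\pi)-0.142>W_0$.

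*Case $|d|\le0.1$.* Put $\beta=X(1-X)$. We have $c_0,c_{-1}>0.023$, the worst case being $a_m=0.6$ and $Y=\sqrt5/2$. Also

$$2+\cos\vartheta_0+\cos\vartheta_{-1}\ge2(1-|\cos\pi X|)\ge\sin^2\pi X\ge\pi^2\beta^2.$$

So the sum in (10) is at least $0.22\beta^2$.

The function $W(Y,0)$ is (9) at $X=0$, and it is even in $\ln Y$. For $Y\ge1$ its second derivative in $\ln Y$ is at least

$$-4\sum_{n\ge1}(\pi^2n^4-\pi n^2)e^{-\pi n^2}>-1.2.$$

Since $\ln Y\le\beta/2$, we get $W(Y,0)\ge W_0-0.15\beta^2$. Thus $2\pi\sigma_0\ge W_0+0.07\beta^2$. At $\beta=0$, equality requires $d=0$ and $\vartheta_0=\pi$. ∎

### E. Ring vectors in real space

Fix $R=R_j$, and set $h=1/R$ and $x=(r^2/R^2-1)/2$. In the coordinates $(x/h,\theta/h)$ the sites lie *exactly* on a translate of $L_R$, wrapped around a cylinder. For smooth $\Psi$ supported near $x=0$, Poisson summation gives

$$\sum_n\Psi(x_n,\theta_n)=h^{-2}\sum_{P\in L_R^*}c_P\iint\Psi\,e^{-i(P_1x+P_2\theta)/h}\,dx\,d\theta,\tag{11}$$

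with $|c_P|=c_0=1$. If $\Psi$ has only frequencies below $1/h$, up to rapidly decaying $O(h^\infty)$ tails, only $P=0$ contributes.

Now choose $\hat b$ supported in $|p|<1$ and equal to 1 for $|p|\le\frac12$. Call the resulting matrix $H=T_b$, its kernel $g$, and its diagonal $g_0$. Take $M$ to be the half reciprocal vector of $L_R$ at the zone corner, and consider

$$u_n=\frac h{\sqrt{2\pi}}f(x_n)\,e^{i[M_1x_n+(M_2+\eta)\theta_n]/h},\qquad\frac{M_2+\eta}h\in\mathbb Z.\tag{12}$$

Since $2M_2\in h\mathbb Z$, the allowed values of $l=2\eta/h$ are the integers of one parity.

The Weyl quantization of $c(x)e^{ia\xi}$ maps $f$ to $c(x+ha/2)f(x+ha)$. Near $x=0$, the matrix $H$ therefore acts on (12) through the Weyl operator on $f$ with symbol

$$s=g_0+\sum_{a\in L_R\setminus0}g(d_a)\,e^{i[M+(\xi,\eta)]\cdot a}.$$

Here $d_a^2=(r_+-r_-)^2+4r_+r_-\sin^2(ha_2/2)$ and $r_\pm=R\sqrt{1+2x\pm ha_1}$. We cut the sum at $|a|=h^{-1/2}$, which costs $O(h^\infty)$.

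The symbol is real, is even in $(\xi,\eta)$, and has a local expansion in powers of $h^2$. Its leading term $s_0$ is the band function (3), with denominators

$$(1+2x)(P_1+\xi)^2+\frac{(P_2+\eta)^2}{1+2x}-k^2,\qquad P\in M+\tilde L_R^*.$$

The symmetries of the square lattice give

$$s_0=E_0+A(\xi^2+\eta^2)+Bx^2+\dots,\qquad A=\sum_P\frac{|P|^2+k^2}{(|P|^2-k^2)^3}.\tag{13}$$

The coefficients depend on $k$ but not on $j$. Lemma 2 gives $B>0$ for small $k$. At $k=0$, Eqs. (9) and (13) yield $E_0\approx-0.098$, $A\approx0.0116$ and $B\approx0.308$.

Fix a small $\delta\le0.01$. Then fix $E_2$ slightly above $E_0(0)$, so that the well $\{s_0\le E_2\}$ lies well inside the ball of radius $\delta$. For $|(x,\xi)|\ge\delta$, interpolate $s$ evenly to a constant above $E_2$.

The resulting operator has a single strictly convex well with a nondegenerate minimum. We use the following standard results for such operators. They hold uniformly and smoothly in the parameters $\eta$ and $k$.

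1. The eigenvalues below $E_2$ are $F(I;h)+O(h^\infty)$ at $I=h(\nu+\frac12)$, $\nu=0,1,\dots$ The function $F$ is smooth for $I\ge0$, and $F=F_0+O(h^2)$ with all derivatives. The curve $s_0=F_0(I)$ encloses area $2\pi I$ [13].
2. The normalized eigenfunction $f_\nu$ is $O(h^\infty)$ in phase space away from that curve. Functions localized in $\{s_0<E_2\}$ lie in the span of the $f_\nu$, up to $O(h^\infty)$ [14].
3. In the variable $x/\sqrt h$, the ground state equals that of the harmonic approximation, with a rapidly decaying error $O(\sqrt h)$ [14].
4. For $I$ bounded below, $f_\nu$ has the WKB form between its two turning points and the uniform Airy form near them [15]. Let $t$ be the distance to the nearest turning point. Then $|f_\nu|^2\le C(t+h^{2/3})^{-1/2}$, with additional rapid decay in $t/h^{2/3}$ outside. The interior layer $[t,2t]$ carries weight $\asymp\sqrt t$ for $Ch^{2/3}\le t\le c$.

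Complex conjugation exchanges $\eta$ and $-\eta$. We can therefore take $F$ smooth in $\mu=\eta^2$, and (13) gives

$$F_0=E_0+2\sqrt{AB}\,I+A\mu+O\big((I+\mu)^2\big).\tag{14}$$

In particular, $F$ increases with $I$ and $\mu$. Mirroring the lattice only reverses $\eta$, so $F_0$ is the same on all rings.

A *ring vector* is (12) with $f=f_\nu$, cut off smoothly to $|x|\le2\delta$. A *level* is the span of the ring vectors with given $j$, $\nu$ and $|\eta|$. Its *energy* is $F$, and its dimension is at most two.

By (11), ring vectors are orthonormal up to $O(h^\infty)$. Applying (11) to $\sum_nu_ne^{-ip\cdot z_n}$ with $|p|\le1$ gives integrals without stationary points, because $|M-P|>4$ for all $P\in L_R^*$. This sum and its $p$-derivatives are thus $O(h^\infty)$, and so is $(K-H)u$. Using also $K^\dagger=\bar K$, we obtain

$$Ku=Fu+O(h^\infty),\qquad K^\dagger u=Fu+O(h^\infty).\tag{15}$$

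This holds for every ring inside the array whose radius exceeds a fixed positive power of $N$.

## III. Results and Discussions

### A. Exponential decay

**Theorem 1.** Let $\alpha/2\pi$ be badly approximable, let $\epsilon>0$, and take $k\le k_*$. For a quasimode with $|E|\le1$, let $d(r)$ be the distance from $r$ to

$$\mathcal A=[0,r_0]\cup\{r\le r_N:V(r)\le\operatorname{Re}E+4\epsilon\}.$$

Then, with $C$ and $\kappa$ independent of $N$ and of the mode,

$$|\psi_n|\le Ce^{-\kappa d(r_n)},\qquad\operatorname{Im}E\le Ce^{-2\kappa d(r_N)}.$$

*Proof.* Following Agmon [16], put $\zeta=e^{\kappa d}$ in Lemma 1. This gives

$$\sum_n[V(r_n)-\operatorname{Re}E-3\epsilon]\,\zeta_n^2|\psi_n|^2+c\int_{\mathcal D}\zeta^2(|U|^2+|\nabla U|^2)\le C.$$

Outside $\mathcal A$ the bracket exceeds $\epsilon$. On $\mathcal A$ it is bounded and $\zeta=1$. So both $\|\zeta\psi\|$ and the integral are bounded.

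Finally, $\operatorname{Im}E=\operatorname{Im}\int\bar JU$ equals the flux of $U$ through any circle enclosing the support of $J$. Averaging over the outermost unit annulus of $\mathcal D$ gives the second bound. ∎

In particular, any such mode with $\operatorname{Re}E<\inf V-4\epsilon$ is exponentially bound to the center.

### B. From ring vectors to exact quasimodes

Approximate eigenvectors need not resemble exact ones [17]. A ring vector could hybridize with other rings, with the center or with the rim. We now bound how often this happens.

From here on we consider the GA spiral. We call $N$ *admissible* if $1.05R_j\le r_N\le1.55R_j$ for some $j$, so that the rim does not cut a ring. The symbols $R$ and $h$ now refer to this outermost ring, so $N\asymp h^{-2}$.

Choose smooth cutoffs $\chi_1(x)$ and $\chi_2(p)$ with values in $[0,1]$. They equal 1 near $x=0$ and $p=M$, and their product is supported inside the well $\{s_0<E_2\}$. On ring $i$, let $Q_i=\chi_1\hat\chi_2\chi_1$, where $\hat\chi_2$ is the convolution on the wrapped lattice with Fourier multiplier $\chi_2$. By Fourier inversion and result 2, the range of $Q_i$ is spanned by ring vectors, up to $O(R_i^{-\infty})$.

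By Lemma 2 and compactness, there is $\epsilon>0$ such that everywhere on the lattice family

$$\sigma_0+\chi_1^2\chi_2\ge E_*+5\epsilon,\qquad E_*:=E_0(0)+\epsilon<E_2.$$

We use this $\epsilon$ in Lemma 1 and decrease $k_*$ so that $E_0(k)<E_*$. The entries of $Q_i$ decay rapidly, and its local band function is $\chi_1^2\chi_2$. The proof of (5) therefore also gives, after enlarging $r_0$,

$$T+\sum_iQ_i\ge E_*+3\epsilon-C\,\mathbf 1_{r_n\le r_0}.\tag{16}$$

For $E_1\le E_*$, define the window $\mathcal W=\{E:|E|\le1,\ \operatorname{Re}E\le E_1\}$. For eigenvalues in $\mathcal W$, the set $\mathcal A$ is contained in the center and the rings. Theorem 1 then gives

$$\operatorname{Im}E\le Ce^{-c\sqrt N}.\tag{17}$$

Let $Z$ be the span of the ring vectors on the rings with $R'\le R_i\le R$, where $R'$ is a ring radius exceeding a fixed positive power of $N$. Call a level *isolated* if its energy differs by at least $h^8$ from all other levels in $Z$.

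**Lemma 3.** For large admissible $N$, with $C$ independent of $R'$:

(a) Apart from at most $CR'^2$ exceptions, each isolated level with energy $F\le E_*$ yields as many eigenvalues $F+O(h^\infty)$ of $K$ as its dimension. Every corresponding quasimode lies within $O(h^\infty)$ of the level.

(b) The number of eigenvalues in $\mathcal W$ is at most $CR'^2$ plus the number of ring vectors in $Z$ with energy at most $E_1+h$.

*Proof.* By (15), $K=\operatorname{diag}(F)\oplus K'+O(h^\infty)$, where $K'$ is the compression of $K$ to $Z^\perp$. Let $\Pi$ project onto the $O(R'^2)$ sites with $r_n\le R'$. For a unit vector $v\in Z^\perp$ we have $\sum_i\langle v,Q_iv\rangle\le\|\Pi v\|^2+O(h^\infty)$. Combining (16) with (6) at $\zeta=1$ shows that, for real $E\in[-1,E_*]$,

$$\|(K'-E)v\|\le h\quad\Longrightarrow\quad\|\Pi v\|^2\ge c.\tag{18}$$

(a) Call an isolated level $a$ exceptional if some unit $v_a\in Z^\perp$ has $\|(K'-F_a)v_a\|\le h^{30}$. Since $0\le\operatorname{Im}K'\le N$,

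$$\|(\operatorname{Im}K')v_a\|^2\le N\langle v_a,(\operatorname{Im}K')v_a\rangle=O(h^{28}).$$

Thus $(K'^\dagger-F_a)v_a=O(h^{14})$. Evaluating $\langle v_a,K'v_{a'}\rangle$ in two ways gives $\langle v_a,v_{a'}\rangle=O(h^6)$ for $a\ne a'$. There are $O(h^{-2})$ levels, so the Gram matrix has norm at most 2. Hence $\sum_a\|\Pi v_a\|^2\le2\operatorname{tr}\Pi$, and (18) bounds the number of exceptions.

For any other isolated level, the resolvent of $\operatorname{diag}(F)\oplus K'$ is $O(h^{-31})$ on the circle of radius $h^{31}$ around its energy. Integrating around this circle shows that the spectral projector of $K$ equals the projector onto the level, up to $O(h^\infty)$.

(b) Take an orthonormal Schur basis $e_a$ of the invariant subspace belonging to $\mathcal W$. The restriction of $K$ is triangular. Its imaginary part is nonnegative and, by (17), has trace $O(h^\infty)$. Its off-diagonal entries are therefore $O(h^\infty)$, and $Ke_a=(\operatorname{Re}E_a)e_a+O(h^\infty)$.

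The component of $e_a$ in $Z$ thus involves only energies at most $E_1+h$, up to $O(h^\infty)$. By (18), its component $e_a'$ in $Z^\perp$ obeys $\|e_a'\|^2\le C\|\Pi e_a'\|^2+h^4$. Summing over $a$ and using Bessel's inequality proves (b). ∎

### C. Gaussian decay

**Theorem 2.** Fix $0<k<k_*$ and put $w^2=\frac R2\sqrt{A/B}$. For large admissible $N$, there are at least $R/w-O(N^{1/8})\asymp N^{1/4}$ eigenvalues of the form

$$E=E_0+\frac{\sqrt{AB}}R+\frac{Al^2}{4R^2}+O(R^{-2}),\qquad l\in\mathbb Z,\quad|l|\le R/w,$$

all of whose quasimodes satisfy

$$|\psi_n|^2=\frac{e^{-(r_n-R)^2/2w^2}\,[1+v\cos(l\theta_n+\phi)]+O(R^{-1/2})}{(2\pi)^{3/2}Rw}.\tag{19}$$

The phase $\phi$ and the contrast $v\in[0,1]$ depend on the mode, and $v=0$ if $l=0$. With $\gamma=\sqrt{1-v^2}$,

$$\mathrm{MSE}=\frac{4\pi^{3/2}Rw}{1+v^2/2}[1+o(1)]\asymp N^{3/4},$$

$$S_{str}=\frac12\ln\frac e2+\ln\frac{3-\gamma^2}{1+\gamma}-1+\gamma+o(1).\tag{20}$$

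*Proof.* Take $R'\asymp N^{1/16}$ and consider the levels of the outermost ring with $\nu=0$ and $|l|\le R/w$. By (14), their energies lie at most $(\frac32+o(1))h\sqrt{AB}$ above $E_0$. They differ from one another by at least $ch^2$, because $\partial_\mu F\ge c$ and distinct values of $\mu$ differ by at least $h^2$.

Levels with $\nu\ge1$ lie at least $(3-o(1))h\sqrt{AB}$ above $E_0$. Levels on inner rings lie at least $(\varphi-o(1))h\sqrt{AB}$ above it. Since $\varphi>\frac32$, the chosen levels are isolated.

By Lemma 3(a), all but $O(N^{1/8})$ of them give quasimodes $\psi=c_+u+c_-\bar u+O(h^\infty)$, with a single term if $l=0$. Since $\eta=O(\sqrt h)$, result 3 gives $|f_0|^2\propto\exp(-\sqrt{B/A}\,x^2/h)$ to leading order. Since $2M$ is a reciprocal vector, the interference term is proportional to $\cos(l\theta_n+\phi)$. This proves (19), with $v=2|c_+c_-|$ and an error that decays rapidly in $|r_n-R|/w$.

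For $l\ne0$, apply (11) to $\chi(x/\sqrt h)e^{iml\theta}$, with $\chi$ a test function and $m$ a fixed integer. It shows that the pairs $((r_n-R)/w,\ l\theta_n\bmod2\pi)$ become uniformly distributed. For $l=0$ only the radial variable is needed. The sums defining MSE and $S_{str}$ thus become integrals of a product density, for which $S_{str}$ is additive.

The radial Gaussian contributes $\frac12\ln(e/2)$. The angular factor $\varrho=1+v\cos\theta$ has averages

$$\langle\varrho^2\rangle=1+\frac{v^2}2,\qquad\langle\varrho\ln\varrho\rangle=1-\gamma+\ln\frac{1+\gamma}2.$$

These give both formulas. ∎

Expression (20) is smallest at $\gamma=1$ and largest at $\gamma=\sqrt2-1$. For large $N$ it follows that

$$0.153<S_{str}<0.261.$$

A pure standing wave has the limit $\ln(3/\sqrt{2e})\approx0.252$. These modes therefore lie strictly below the two-dimensional Gaussian reference curve, because they are Gaussian in one direction only. In the high-density limit their width is $w^2\approx0.097R$, with no fitted parameter.

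### D. Power-law signature of typical quasimodes

**Theorem 3.** For almost every $k\in(0,k_*)$ and every $E_1>E_0$ sufficiently close to $E_0$, the window $\mathcal W$ contains $\asymp N$ eigenvalues for large admissible $N$. Given $\epsilon'>0$, for large admissible $N$ the quasimodes of all but $\epsilon'N$ of them have the following properties, with constants depending on $\epsilon'$.

(a) The mode occupies a single annulus of width $\asymp\sqrt N$. At distances greater than $N^{1/6+\epsilon'}$ from it, the mode is smaller than every power of $1/N$.

(b) Inside the annulus, the mean intensity at distances between $d$ and $2d$ from either edge is $\asymp N^{-3/4}d^{-1/2}$, for $CN^{1/6}\le d\le c\sqrt N$.

(c) For each fixed $p\ge1$,

$$\sum_n|\psi_n|^{2p}\asymp\begin{cases}N^{1-p},&p<2,\\N^{-1}\ln N,&p=2,\\N^{(4-5p)/6},&p>2.\end{cases}\tag{21}$$

Moreover,

$$q\asymp\frac1{\ln N},\qquad S_{str}=\ln\ln N+O(1).\tag{22}$$

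*Proof.* We separate the levels by varying $k$. Gomes and Hassell [18] used a parameter in a similar way for self-adjoint, nearly integrable systems.

*Step 1: $B/A$ is not constant.* Both coefficients are meromorphic in $k^2$, since their lattice sums converge absolutely after the $k=0$ terms are subtracted. A vector $P$ contributes a triple pole at $k^2=|P|^2$, with leading coefficient $2|P|^2$ in $A$ and $4(P_1^2-P_2^2)^2$ in $B$.

The shell $|P|^2=2\pi^2$ consists of the four zone corners. The basis of Sec. II D gives $(P_1^2-P_2^2)^2=\frac45|P|^4$ on them. The shell $|P|^2=18\pi^2$ consists of their triples. Hence $B/A$ tends to $\frac85|P|^2$ at each of these two poles, and the two limits differ.

*Step 2: most levels are isolated.* By Step 1 and (14), the map $(I,\mu)\mapsto(F_0,\partial_kF_0)$ has nonzero Jacobian at the origin, except at a discrete set of $k$. Cover the remaining $k$ by countably many compact intervals. On each interval, the map is uniformly bi-Lipschitz near the origin. We take $E_1$ so that the levels up to slightly above $E_1$ lie in this neighborhood.

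Let $R'=\varphi^{-m}R$ with $m$ fixed. For two levels in the neighborhood, put $\Delta=|I-I'|+|\mu-\mu'|$, and let $\Xi(k)$ be their energy difference. Then

$$|\Xi|+|\partial_k\Xi|\ge c\Delta,\qquad|\partial_k\Xi|+|\partial_k^2\Xi|\le C\Delta.$$

This holds for distinct levels on the same ring, which share the function $F$ and have $\Delta\ge h^2$. It holds on different rings if $\Delta\ge h^{3/2}$, because $F-F_0=O(h^2)$.

The interval thus splits into a bounded number of pieces, on each of which $|\Xi|$ or $|\partial_k\Xi|$ exceeds $c\Delta/4$. The set where $|\Xi|<h^8$ has measure $O(h^6)$. There are $O(h^{-4})$ pairs, and $\sum_jR_j^{-2}<\infty$. By the Borel–Cantelli lemma, for almost every $k$ all these pairs are separated once $j$ is large.

A pair on different rings with $\Delta<h^{3/2}$ requires $\varphi^i(\nu+\frac12)-\frac12$ to lie within $O(\sqrt h)$ of an integer, for some $0<|i|\le m$. Since $\varphi^i$ is irrational, Weyl equidistribution shows that only $o(N)$ levels are affected.

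*Step 3: counting.* By (14), ring $i$ has $\asymp R_i^2$ ring vectors below $E_1$, and $O(R_i)$ within $h$ of $E_1$. Altogether, at most $CI_0N$ have $I<I_0$. Both parts of Lemma 3 now apply. Apart from $C(\varphi^{-2m}+I_0)N+o(N)$ eigenvalues, those in $\mathcal W$ come from levels with $I\ge I_0$, and their quasimodes are $c_+u+c_-\bar u+O(h^\infty)$. We choose $m$ large and $I_0$ small.

*Step 4: profiles.* We have $|\psi_n|\le Ch|f_\nu(x_n)|+O(h^\infty)$. By (11), the interference term vanishes when $|\psi_n|^2$ is summed against a smooth radial cutoff of width at least $h^{2/3}$ in $x$. Result 4 then gives (a) and (b), together with

$$\sum_n|\psi_n|^{2p}\le Ch^{2p-2}\int_0^1(t+h^{2/3})^{-p/2}dt.$$

Conversely, the layer $[t,2t]$ has $\asymp t/h^2$ sites and weight $\asymp\sqrt t$. By Hölder's inequality it contributes at least $ch^{2p-2}t^{1-p/2}$. Summing over dyadic $t$ between $Ch^{2/3}$ and $c$ proves (21).

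The Shannon entropy is at most $\ln N$. It is at least the Rényi entropy $-2\ln\sum_n|\psi_n|^3$, which is $\ln N-O(1)$ by (21). This proves (22). ∎

The transition at $p=2$ is caused by the turning points, as it is for highly excited oscillator states [19].

Theorem 3 limits what a localization map can establish. Direct integration shows that the normalized intensity proportional to $(1+r/N^{1/3})^{-1}$ also obeys (21) and (22). Up to the constants in those formulas, a typical band-edge mode cannot be told from this power law by its moments or its entropy. Yet by part (a) it has no algebraic tail. The map depends only on the list of site intensities, so it confuses algebraic growth toward a caustic with algebraic decay away from a center.

## IV. Conclusions

We have derived decay laws and structural entropies for exact band-edge quasimodes of Vogel spirals. Exponential decay occurs across annuli where the eigenvalue lies below the local band. In the GA spiral, Gaussian modes arise as radial ground states on the rings where the local lattice is square, and have $q\asymp N^{-1/4}$. Typical modes are radially excited states of the same rings, and have $q\asymp1/\ln N$. This quantifies the stronger spatial localization of Gaussian modes observed in Ref. [4]. It also shows that, in this window, the power-law signature of almost all modes comes from caustics rather than critical decay.

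Theorem 1 is an upper bound and does not assert that modes bound to the center exist. Theorems 2 and 3 concern one band edge of the GA spiral. Because the thresholds are not explicit, they do not classify individual modes at the parameters $N=5000$ and $\rho\lambda^2=30$ of Ref. [4].

## References

[1] S. F. Liew, H. Noh, J. Trevino, L. Dal Negro, and H. Cao, Opt. Express **19**, 23631 (2011).

[2] J. Trevino, S. F. Liew, H. Noh, H. Cao, and L. Dal Negro, Opt. Express **20**, 3015 (2012).

[3] F. Sgrignuoli, R. Wang, F. A. Pinheiro, and L. Dal Negro, Phys. Rev. B **99**, 104202 (2019).

[4] M. Prado, F. Sgrignuoli, Y. Chen, L. Dal Negro, and F. A. Pinheiro, Phys. Rev. B **104**, 184204 (2021).

[5] J. Pipek and I. Varga, Phys. Rev. A **46**, 3148 (1992).

[6] L. A. Razo-López, G. J. Aubry, F. A. Pinheiro, and F. Mortessagne, arXiv:2307.12638.

[7] L. Dal Negro and H. Sundar, arXiv:2610.13413.

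[8] S. Akiyama, arXiv:1904.10815.

[9] R. Bacher, arXiv:1301.7568; Y. Ailon Tevet, arXiv:2506.22863.

[10] L. Onsager, J. Phys. Chem. **43**, 189 (1939).

[11] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987), Sec. 3.1.

[12] G. N. Watson, *A Treatise on the Theory of Bessel Functions* (Cambridge, 1944), Sec. 13.74.

[13] B. Helffer and D. Robert, Ann. Inst. H. Poincaré Phys. Théor. **41**, 291 (1984); Y. Colin de Verdière, Ann. Henri Poincaré **6**, 925 (2005).

[14] M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge, 1999).

[15] J. J. Duistermaat, Commun. Pure Appl. Math. **27**, 207 (1974).

[16] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982).

[17] V. I. Arnold, Funct. Anal. Appl. **6**, 94 (1972).

[18] S. Gomes and A. Hassell, arXiv:1811.11346.

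[19] A. I. Aptekarev, J. S. Dehesa, P. Sánchez-Moreno, and D. N. Tulyakov, Contemp. Math. **578**, 19 (2012).
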